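\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.15in,right=1.15in,top=1.1in,bottom=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\ep}{\epsilon}
\newcommand{\tA}{\tilde A}

\title{The multicolor size-Ramsey number of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $r$-color size-Ramsey number of a tree $T$ up to an absolute constant factor whenever both vertex classes of $T$ are large in terms of $r$. It is $\Theta\big(r^2(\beta(T)+|T|\log r)\big)$, where $\beta(T)$ is Beck's parameter. The order was previously known for fixed $r$, for paths, and for trees in which $\beta(T)$ is comparable to the product of the sizes of the two classes.
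\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{$r$-color size-Ramsey number} $\hat R_r(H)$ is the least number of edges in a graph which contains a monochromatic copy of $H$ however its edges are colored with $r$ colors \cite{EFRS}.

Beck \cite{B1} proved that the path $P_n$ satisfies $\hat R_2(P_n)=O(n)$. Bal and DeBiasio \cite{BD} gave the lower bound $(3.75-o(1))n$, and Dudek and Pra{\l}at \cite{DP} gave the upper bound $74n$. For more colors, $\hat R_r(P_n)$ was shown to be $\Omega(r^2n)$ in \cite{DP} and $O(r^2(\log r)n)$ by Krivelevich \cite{K}. Bal and DeBiasio singled out the true dependence on $r$ as the central question. It was answered by Beke, Li and Sahasrabudhe \cite{BLS}, who proved that the logarithm is necessary. Wang and Wang \cite{WW} then showed that long even cycles behave in the same way.

For general trees the degrees matter. If a tree $T$ has vertex classes $V_1,V_2$, and $\Delta(V_i)$ is the largest degree of a vertex in $V_i$, let
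\[\beta(T)=|V_1|\Delta(V_1)+|V_2|\Delta(V_2).\]
Friedman and Pippenger \cite{FP} proved that trees of bounded degree have linear size-Ramsey number. Beck \cite{B2} proved that $\hat R_2(T)\ge\beta(T)/4$ and conjectured that $\hat R_2(T)=\Theta(\beta(T))$. Haxell and Kohayakawa \cite{HK} came within a factor of $\log\Delta(T)$, and Dellamonica \cite{Del} proved the conjecture, with a constant depending on the number of colors. DeBiasio \cite{DeB} proved that $\hat R_r(T)=\Omega(r^2\beta(T))$ unless $T$ is a star, and that this is tight when $\beta(T)=\Omega(|V_1||V_2|)$. It is not tight for paths, by \cite{BLS}.

We determine the dependence on the tree and on the number of colors simultaneously. In the next three statements $c,C>0$ are absolute constants, $r\ge2$ is arbitrary, and $n_0(r)=\exp(C\log^3r)$.

\begin{theorem}\label{thm:main}
If both vertex classes of a tree $T$ have at least $n_0(r)$ vertices, then
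\[c\,r^2\big(\beta(T)+|T|\log r\big)\le \hat R_r(T)\le C\,r^2\big(\beta(T)+|T|\log r\big).\]
\end{theorem}

Thus the logarithm found in \cite{BLS} multiplies the number of vertices, but not $\beta(T)$. There is no restriction on the degrees of $T$, or on the ratio between its two classes. The upper bound holds in a density form, with one host graph for all trees with given parameters.

\begin{theorem}\label{thm:upper}
Let $n_2\ge n_1\ge n_0(r)$ and $m\ge n_2\log r$. There is a graph $G$ with at most $Cr^2m$ edges such that every subgraph of $G$ with at least $e(G)/r$ edges contains every tree whose classes satisfy $|V_i|\le n_i$ and $\Delta(V_i)\le m/n_i$ for $i=1,2$.
\end{theorem}

The new part of the lower bound is not special to trees.

\begin{theorem}\label{thm:lower}
If $H$ is a connected bipartite graph and both of its classes have at least $r^{10}$ vertices, then $\hat R_r(H)\ge c\,r^2|H|\log r$.
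\end{theorem}

\subsection{Outline, Notation}

Consider an $n$-vertex tree of maximum degree $\Delta\ge\log r$. The usual way to embed it is to find a subgraph in which sets expand by a factor of $\Delta$ until their neighborhoods reach size $n$. We can only afford a random host with about $rn$ vertices and degrees about $r\Delta$. There a union bound gives this expansion up to size $n/r^{O(1)}$, but near size $n$ it loses a factor of $\log r$. We get around the loss in two ways.

1) When the degrees are large, we show that after a cleaning step there is no loss along walks of length two or three. The first edges of these walks are treated as fresh randomness, and all other edges are paid for once in a global count. The idea of counting the sets which fail to expand goes back to Gerke, Kohayakawa, R\"odl and Steger \cite{GKRS}. We then allocate each vertex of the tree through walks from a nearby ancestor. Nearly lossless expansion in one and two steps is also the basis of Dellamonica's proof \cite{Del}.

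2) When the degrees are small, we cut the tree into $r^{O(1)}$ pieces. The top levels of each piece are routed through a rarely used part of the host, and steered to a region which the earlier pieces have left intact.

For the lower bound we use the idea of Beke, Li and Sahasrabudhe \cite{BLS} of letting each vertex join a part of a random partition in which it has unusually many neighbors. Their colorings may have very large components. This is harmless for paths but not for unbalanced trees, so we give a version in which all components are small.

Section \ref{sec:lems} contains the lemmas. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, and Theorems \ref{thm:lower} and \ref{thm:main} in Section \ref{sec:lower}. Section \ref{sec:concl} has some closing remarks.

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, $e(X)$ for the number of edges inside $X$, and $e(R,B)$ for the number between $R$ and $B$. Logarithms are natural. The letters $i,j$ always satisfy $\{i,j\}=\{1,2\}$.

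\section{Lemmas}\label{sec:lems}

\subsection{The host graph}\label{sec:host}

The following notation is fixed in Sections \ref{sec:host}--\ref{sec:alloc} and \ref{sec:upper}. Let
\[\ep=2^{-40},\qquad \gamma=2^{-10},\qquad \lambda=\ep^{-2},\qquad \Lambda=K=\ep^{-4},\qquad \kappa=\ep^{-6}.\]
Let $r$, $n_1\le n_2$ and $m\ge n_2\log r$ be powers of $2$. We assume that $r$ is sufficiently large and that $n_1\ge\exp(C_0\log^3r)$ for a sufficiently large constant $C_0$. Put
\[\Delta_i=m/n_i,\qquad D_i=\kappa\Delta_i,\qquad Q=D_1D_2,\qquad N_i=\Lambda rn_i,\qquad \eta=r^{-6/\ep},\]
\[e_0=N_1D_1=N_2D_2,\qquad p=\frac{2D_1}{\Lambda n_2}=\frac{2D_2}{\Lambda n_1}.\]
Note that $n_iD_i=\kappa m$, $pN_j=2rD_i$ and $\ep D_i\ge(K+2)\log r$. We assume that $p\le1$; the other case is easy and is treated in Section \ref{sec:upper}. Let $G$ be the random bipartite graph with parts $A_1,A_2$, where $|A_i|=N_i$, and edge probability $p$.

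Call a bipartite graph with parts $A_1,A_2$ \emph{sparse} if
\begin{equation}\label{sparse}
e(R,B)\le\ep D_i|R|+L|B|
\end{equation}
whenever $R\subseteq A_i$, $B\subseteq A_j$, $L\ge r^{-K}n_i/n_j$, and one of the following holds:
\[\text{(a) } L\ge\log r \text{ and } |B|\le\lambda n_j;\qquad\qquad \text{(b) } L\ge1+\ep \text{ and } |B|\le\eta n_j.\]

\begin{lemma}\label{host}
With probability at least $0.9$, $G$ is sparse and $re_0\le e(G)\le4re_0$.
\end{lemma}

\begin{proof}
The bounds on $e(G)$ hold with probability at least $0.99$ by Chernoff's inequality. Next we check a standard discrepancy property (cf.\ \cite{FO}): with probability at least $0.97$, all nonempty $R\subseteq A_i$, $B\subseteq A_j$ and all real $0<t\le e(R,B)$ satisfy
\begin{equation}\label{disc}
t\log\frac{t}{ep|R||B|}\le|R|\log\frac{e^3N_i}{|R|}+|B|\log\frac{e^3N_j}{|B|}.
\end{equation}
The left side increases with $t$ wherever it is positive. Fix $a=|R|$ and $b=|B|$, and let $t$ be the least positive integer violating \eqref{disc}. Some pair of sets of these sizes spans at least $t$ edges with probability at most $\binom{N_i}{a}\binom{N_j}{b}(epab/t)^t\le e^{-2a-2b}$. The sum over $a,b\ge1$ is less than $0.03$.

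Now suppose that \eqref{sparse} fails, and let $t$ be its right side. Write $|B|=\xi n_j$ and $\zeta=\log\frac{\ep\Lambda}{2e\xi}\ge10$. We divide \eqref{disc} by $t$. Since $t\ge\ep D_i|R|$, the left side is at least $\zeta$. The last term is at most $(\zeta+2\log r)/L$. Since $t\ge L|B|\ge r^{-K}\xi n_i$, the remaining term is
\[\frac{|R|}{t}\log\frac{t}{|R|}+\frac{|R|}{t}\log\frac{e^3N_i}{t}\le1+\frac{\zeta+(K+2)\log r}{\ep D_i}\le2+\ep^2\zeta.\]
Hence $\zeta\le2+\ep^2\zeta+(\zeta+2\log r)/L$. In case (a) this contradicts $\zeta\ge10$. In case (b) it gives $\ep\zeta/2\le3\log r$, which contradicts $\zeta>\log(1/\eta)$.
\end{proof}

For a set $X\subseteq A_1\cup A_2$, let $\omega(X)=D_1|X\cap A_1|+D_2|X\cap A_2|$. Let $\partial X$ consist of the vertices of $A_i$, for $i=1,2$, with at least $2\ep D_i$ neighbors in $X$. In a sparse graph, \eqref{sparse} gives
\begin{align}
e(X)&\le\ep\,\omega(X)&&\text{if } |X\cap A_2|\le\lambda n_2,\label{local}\\
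|\partial B|&\le\frac{L|B|}{\ep D_i}&&\text{for $B\subseteq A_j$ and $L$ as in \eqref{sparse}.}\label{boundary}
\end{align}
In particular, taking $L=\log r\le\ep D_2$,
\begin{equation}\label{ratio}
|\partial B|/n_1\le|B|/n_2\qquad\text{if $B\subseteq A_2$ and $|B|\le\lambda n_2$.}
\end{equation}

\begin{lemma}\label{closure}
In a sparse graph, every set $U$ with $\omega(U)\le2\kappa m$ is contained in a set $X$ with $\partial X\subseteq X$ and $\omega(X)\le4\kappa m$.
\end{lemma}

\begin{proof}
Start with $X=U$ and add vertices of $\partial X\setminus X$ one at a time. If $\omega(X)$ ever exceeds $4\kappa m$, then at the first such moment $\omega(X)\le5\kappa m$, so $|X\cap A_2|\le5n_2$. But $e(X)\ge2\ep(\omega(X)-\omega(U))>\ep\,\omega(X)$, contradicting \eqref{local}.
\end{proof}

\subsection{Main lemma}\label{sec:main}

A color class may be very irregular, so we split its vertices into copies of bounded degree. Order $A_i$, and let $\tA_i$ be an ordered set of size $2N_i$. A \emph{split graph} is a bipartite graph $F$ with parts $\tA_1,\tA_2$, together with nondecreasing maps $\pi:\tA_i\to A_i$, such that
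\begin{itemize}
\item every vertex of $\tA_i$ has degree at most $D_i$, and
\item distinct edges have distinct images under $\pi$.
\end{itemize}
In particular, the neighbors of a vertex have distinct images. We call $F$ a \emph{split subgraph} of $H$ if $\pi(F)\subseteq H$, and \emph{sparse} if $\pi(F)$ is sparse. A vertex $v$ lies \emph{over} $X$ if $\pi(v)\in X$. Let $w_\ell(R,B)$ be the number of walks of length $\ell$ in $F$ which start in $R$ and end over $B$.

Let $F$ be sparse, $R\subseteq\tA_i$ and $B\subseteq A_j$. As $w_1(R,B)\le e(\pi(R),B)$, the bound \eqref{sparse} holds for $w_1(R,B)$. So \eqref{boundary} also bounds the number of vertices of $\tA_i$ with at least $2\ep D_i$ neighbors over $B$. Moreover,
\begin{equation}\label{onestep}
w_1(R,B)\le|B|+2\ep D_i|R|\qquad\text{if $n_i\le r^Kn_j$ and $|B|\le\eta n_j$.}
\end{equation}
This is trivial if $|B|\ge D_i|R|$, and follows from case (b) of \eqref{sparse} otherwise. Applying \eqref{onestep} to the neighborhood of $y\in\tA_2$, and to those vertices of $B\subseteq A_2$ which are reached from it, we get
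\begin{equation}\label{self}
w_2(y,B)\le|B|+2\ep Q\qquad\text{for all $B\subseteq A_2$, if $Q\le\eta n_2$.}
\end{equation}

We want an analogue of \eqref{onestep} for longer walks and much larger sets $B$. A \emph{type} is one of the pairs $(i,\ell)=(1,2),(2,2),(1,3)$, and refers to walks of length $\ell$ starting in $\tA_i$. Put $k=i$ and $W=Q$ if $\ell=2$, and put $k=2$ and $W=QD_1$ if $\ell=3$. Thus at most $W$ such walks start at any vertex, and they end over $A_k$.

A type is \emph{relevant} if $D_i\ge r^K$ and, when $\ell=3$, also $Q\le\eta n_2$. Let $\rho_i=n_i$ if $D_1\le r^{D_i}$, and $\rho_i=1$ otherwise; so $\rho_1=n_1$. A \emph{defect} of type $(i,\ell)$ is a set $R\subseteq\tA_i$ with $1\le|R|\le\rho_i$ such that
\begin{equation}\label{defect}
w_\ell(R,B)>|B|+20\ep W|R|\qquad\text{for some $B\subseteq A_k$ with $|B|\le n_k/\ep$.}
\end{equation}

\begin{lemma}\label{main}
With probability at least $1/2$, $G$ satisfies the conclusion of Lemma \ref{host} and also the following. In every split subgraph of $G$ with at most $e_0$ edges, every family of disjoint defects of one relevant type $(i,\ell)$ covers fewer than $N_i/100$ vertices.
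\end{lemma}

\begin{proof}
Fix a relevant type and put $W'=W/D_i$. Let $F$ be a sparse split graph. For $y\in\tA_j$, let $\sigma(y)\subseteq A_k$ be the set of images of the ends of the walks of length $\ell-1$ from $y$. Then $|\sigma(y)|\le W'$. Call $y$ \emph{dangerous} for $X\subseteq A_k$ if $|\sigma(y)\cap X|>4\ep W'$.

\begin{claim}\label{danger}
If $|X|\le\lambda n_k$, then at most $r^{-K}N_j|X|/n_k$ vertices are dangerous for $X$.
\end{claim}

\begin{proof}
Let $X'=X$ if $\ell=2$. If $\ell=3$, let $X'=\partial X$, taken in $\pi(F)$. In both cases $X'\subseteq A_i$ and $|X'|/n_i\le|X|/n_k$, by \eqref{ratio}. Every dangerous vertex has at least $2\ep D_j$ neighbors over $X'$. By \eqref{boundary} there are at most $L|X'|/(\ep D_j)$ such vertices, where $L=\max\{\log r,\,r^{-K}n_j/n_i\}$. Since $D_j=D_in_i/n_j\ge r^Kn_i/n_j$, we have $L/(\ep D_j)\le r^{-K}N_j/n_i$.
\end{proof}

Let $R\subseteq\tA_i$ have size $\rho$, and consider a sequence $(u_1,y_1),\dots,(u_t,y_t)$ in $R\times\tA_j$ with $t\le D_i\rho$. Cut it into consecutive segments of length $s=\lceil\lambda n_k/W'\rceil$, the last possibly shorter. Let $X_a$ be the union of the sets $\sigma(y_{a'})$ over all $a'<a$ in the same segment as $a$. Then
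\[|X_a|\le\xi n_k,\qquad\text{where }\xi=\min\{\lambda,W\rho/n_k\}.\]
Call a set $E\subseteq R\times\tA_j$ with $|E|\le D_i\rho$ \emph{unlikely} if, in every ordering of $E$, there are at least $\ep D_i\rho$ indices $a$ such that $y_a$ is dangerous for $X_a$.

By Claim \ref{danger}, at most $2^t(2N_j\rho)^t(r^{-K}\xi)^{\ep D_i\rho}$ sequences of length $t$ have this many dangerous terms. We have $\sum_{t\le M}x^t/t!\le(ex/M)^M$ for $x\ge M$, and so
\begin{equation}\label{weight}
\sum_{E\text{ unlikely}}p^{|E|}\le(r^{-K}\xi)^{\ep D_i\rho}\sum_{t\le D_i\rho}\frac{(8rD_i\rho)^t}{t!}\le(8er)^{D_i\rho}(r^{-K}\xi)^{\ep D_i\rho}=:z(\rho).
\end{equation}

A \emph{configuration} consists of
\begin{itemize}
\item a sparse split graph $F$ with at most $e_0$ edges,
\item a family $\mathcal R$ of disjoint nonempty subsets of $\tA_i$, each of size at most $\rho_i$, covering at least $\ep^2N_i$ vertices, and
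\item for each $R\in\mathcal R$, a set $E_R\subseteq R\times\tA_j$ which is unlikely with respect to $F$.
\end{itemize}
It \emph{appears} if $\pi$ maps the edges of $F$ and the members of all the sets $E_R$ to distinct edges of $G$.

\begin{claim}\label{config}
The probability that some configuration appears is at most $r^{-e_0}$.
\end{claim}

\begin{proof}
There are at most $2^{6N_2}$ choices for $\pi$. For each of them, the sum of $p^{e(F)}$ over all $F$ is at most $\sum_{t\le e_0}(4N_1N_2p)^t/t!\le(8er)^{e_0}$. Let $z^*(\rho)=r^{3\lambda D_i\rho}z(\rho)$. Every family $\mathcal R$ has $\lambda D_i\sum_{R\in\mathcal R}|R|\ge e_0$, so
\[\sum_{\mathcal R}\prod_{R\in\mathcal R}z(|R|)\le r^{-3e_0}\exp(\Sigma),\qquad\text{where }\Sigma=\sum_{\rho=1}^{\rho_i}\binom{2N_i}{\rho}z^*(\rho).\]
Since $\ep K\ge3\lambda+6$ and $\ep D_i\ge1$, we have $z^*(\rho)\le\big(r^{-4D_i}\min\{1,W\rho/n_k\}\big)^\rho$. If $\rho_i=1$, then $\Sigma\le2N_i$. Otherwise $D_1\le r^{D_i}$, so $2eN_iW/n_k\le r^2D_1^3\le r^{2+3D_i}$ and $\Sigma\le\sum_{\rho\ge1}r^{(2-D_i)\rho}\le1$. By \eqref{weight}, the expected number of configurations which appear is at most
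\[2^{6N_2}(8er)^{e_0}r^{-3e_0}e^{2N_2}\le r^{-e_0}.\qedhere\]
\end{proof}

Now suppose that $G$ is sparse, and that a split subgraph $F_0$ with at most $e_0$ edges has disjoint defects covering at least $N_i/100$ vertices. It suffices to show that a configuration appears. Below, $v_0v_1\dots v_\ell$ denotes a walk in $F_0$.

First, for each defect $R$, at most $4\ep W|R|$ walks have $v_0,v_2\in R$. To see this, let $Y$ be the set of vertices with at least $2\ep D_j$ neighbors in $R$. Then $|Y|\le n_j/(2\ep)$, so \eqref{local} gives
\[e(R,Y)\le\ep D_i|R|+\ep D_j|Y|\le\ep D_i|R|+e(R,Y)/2.\]
Hence at most $2\ep W|R|$ walks from $R$ have $v_1\in Y$. At most $2\ep W|R|$ others have $v_2\in R$, by the definition of $Y$.

Next, select each of the defects independently with probability $\ep$. Given that $R$ is selected, with probability at least $1/2$ there are at most $2\ep W|R|$ walks from $R$ with $v_2$ in another selected defect. Keep the selected defects with this property. By taking expectations, we obtain a subfamily $\mathcal R$ whose union $R^*$ has size at least $\ep N_i/200\ge\ep^2N_i$, such that for each $R\in\mathcal R$ at most $6\ep W|R|$ walks from $R$ have $v_2\in R^*$.

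Let $F$ be $F_0$ without the edges at $R^*$, and let $E_R$ be the set of edges of $F_0$ at $R$. Fix $R\in\mathcal R$, a set $B$ as in \eqref{defect}, and any ordering $(u_a,y_a)$ of $E_R$. A walk from $R$ with $v_2\notin R^*$ is an edge of $E_R$ followed by a walk in $F$. So, computing in $F$,
\[\sum_aw_{\ell-1}(y_a,B)>|B|+14\ep W|R|.\]
We have $w_{\ell-1}(y,B)\le|\sigma(y)\cap B|+2\ep W'$. This is clear for $\ell=2$, and for $\ell=3$ it is \eqref{self} applied to $\sigma(y)\cap B$. Each vertex of $B$ lies in $\sigma(y_a)\setminus X_a$ at most once per segment, and there are at most $1+D_i|R|/s$ segments. Since $|B|D_i/s\le\ep W$, we get
\[\sum_a|\sigma(y_a)\cap X_a|\ge\sum_a|\sigma(y_a)\cap B|-|B|-\ep W|R|>11\ep W|R|.\]
The terms which are not dangerous contribute at most $4\ep W|R|$ in total, and each dangerous term contributes at most $W'$. So there are at least $\ep D_i|R|$ dangerous terms, and $E_R$ is unlikely. Thus a configuration appears.
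\end{proof}

\subsection{Zones and routes}\label{sec:routes}

Fix $G$ as in Lemma \ref{main} and a subgraph $H\subseteq G$ with at least $e_0$ edges. From now on $\partial$ is taken in $G$. Put $d_i=D_i/128$.

\begin{lemma}\label{zones}
There are a split subgraph $F$ of $H$, a nonempty set $S\subseteq V(F)$, and a partition of $V(G)$ into \emph{zones} $Z_0,Z_1,Z_2,Z_3$ such that
\begin{enumerate}[label=(\roman*)]
\item no subset of $S$ is a defect of a relevant type, and
\item every vertex of $S_i:=S\cap\tA_i$ has at least $d_i$ neighbors in $S$ over each zone.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep exactly $e_0$ edges of $H$. Replace each $v\in A_i$ by $\lceil d(v)/D_i\rceil$ copies and share its edges among them, at most $D_i$ to each. This produces at most $2N_i$ vertices on side $i$. Adding isolated vertices gives a split subgraph $F$.

For each relevant type, delete the vertices of a maximal family of disjoint defects of $F$. This ensures (i), and removes at most $3e_0/100$ edges by Lemma \ref{main}. Then repeatedly delete vertices of $\tA_i$ with degree less than $D_i/8$, for $i=1,2$. This removes at most $e_0/2$ edges, so the remaining graph $F_1$ has at least $e_0/4$ edges.

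Assign the vertices of $G$ to zones independently and uniformly. By Chernoff's inequality, a vertex of $F_1$ in $\tA_i$ has fewer than $D_i/64$ neighbors in $F_1$ over some zone with probability at most $4e^{-D_i/256}\le r^{-2}$. Let $U$ be the set of images of such vertices. For some choice of the zones, $\omega(U)\le4e_0/r^2\le2\kappa m$.

Let $X\supseteq U$ be given by Lemma \ref{closure}, and let $S$ consist of the vertices of $F_1$ which do not lie over $X$. By \eqref{local}, $e(X)<e_0/4$, so $S$ is nonempty. Each vertex of $S_i$ has fewer than $2\ep D_i$ neighbors over $X$, which gives (ii).
\end{proof}

For $u\in S_i$ and $0\le a\le3$, fix a set $N_a(u)$ of exactly $d_i$ neighbors of $u$ in $S$ over $Z_a$. An \emph{$(a_1,\dots,a_\ell)$-route} from $v_0\in S$ is a walk $v_0\dots v_\ell$ with $v_t\in N_{a_t}(v_{t-1})$ for all $t$. Its \emph{end} is $\pi(v_\ell)$.

Consider a family of routes whose starting points, called \emph{owners}, have exactly $M$ routes each. The family is \emph{$b$-spread} if, for every set $R$ of at most $\max\{1,b/M\}$ owners and every set $B$ with $|B|\le b$, at most $|B|+\gamma M|R|$ routes from $R$ end in $B$.

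\begin{lemma}\label{spread}
The following hold for any fixed sequence of zones of the appropriate length.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r1} If $n_i\le r^Kn_j$, the routes of length $1$ from $S_i$ are $\eta n_j$-spread. This remains true if we keep only some owners, and only $d_i/2$ routes from each.
\item\label{r2} If $D_i\ge r^K$ and $D_1\le r^{D_i}$, the routes of length $2$ from $S_i$ are $(n_i/\ep)$-spread.
\item\label{r3} If $D_1\ge r^K$, the routes of length $3$ from $S_1$ are $(n_2/\ep)$-spread.
\item\label{r4} For every $v\in S_2$ and $B\subseteq A_2$, with $|B|\le n_2$, at most $|B|+\gamma d_1d_2$ routes of length $2$ from $v$ end in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $23\ep\cdot128^3<\gamma$, and that in \ref{r2} and \ref{r3} the definition of spread only involves sets of at most $n_i$ owners in $S_i$. So \ref{r1} follows from \eqref{onestep}, and \ref{r2} from Lemma \ref{zones}(i). If $Q\le\eta n_2$, then \ref{r3} follows from Lemma \ref{zones}(i), and \ref{r4} from \eqref{self}.

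Suppose that $Q>\eta n_2$. Then $D_2^2=Qn_1/n_2>\eta n_1\ge r^{2K}$, so the type $(2,2)$ is relevant and \ref{r4} follows from Lemma \ref{zones}(i). For \ref{r3}, let $R\subseteq S_1$ with $1\le|R|\le n_1$, and let $B\subseteq A_2$ with $|B|\le n_2/\ep$. We have $|\partial B|\le n_1/\ep$ by \eqref{ratio}. By \eqref{boundary}, $|\partial B|\le\lambda n_2(\log r)/D_1\le\ep Q$. As $R$ is not a defect of type $(1,2)$,
\[w_3(R,B)\le D_1w_2(R,\partial B)+2\ep QD_1|R|\le23\ep QD_1|R|.\qedhere\]
\end{proof}

\subsection{Handing out vertices}\label{sec:alloc}

In an \emph{allocation}, owners are called one at a time, each at most once, in an order which is not known in advance. A called owner is offered a set of vertices which have not yet been taken, and takes any subset of the offer. The proof of (i) below is the argument of Friedman and Pippenger \cite{FP}, in the form given by Haxell \cite{H}.

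\begin{lemma}\label{alloc}
\begin{enumerate}[label=(\roman*)]
\item Suppose each owner $u$ has a set $N(u)$, and write $N(R)=\bigcup_{u\in R}N(u)$. Let $0<\theta\le1$ and let $q\le\theta b/4$ be a positive integer. Suppose that $|N(R)|\ge(1+\theta)q|R|$ whenever $q|R|\le b$. Then each called owner $u$ can be offered $q$ vertices of $N(u)$, as long as at most $\theta b/4$ vertices have been taken.
\item Consider a $b$-spread family with $M\ge1/\gamma$ routes per owner. Then each called owner can be made an offer containing the ends of all but $3\gamma M$ of its routes, as long as at most $\gamma^2b/8$ vertices have been taken.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be the set of vertices which are taken or currently offered, so $|U|\le\theta b/2$. Each owner $v$ has a demand $q_v$, initially $q$. Call $R$ \emph{small} if $q|R|\le b$. We maintain that
\[f(R):=|N(R)\setminus U|-\sum_{v\in R}q_v\ge0\qquad\text{for all small $R$.}\]
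Call a small set \emph{tight} if $f(R)=0$. Tight sets satisfy $q|R|\le b/2$, since otherwise $f(R)\ge\theta q|R|-|U|>0$. So the union of two tight sets is small, and it is tight because $f$ is submodular.

Suppose $u$ is called and $q_u>0$. Let $R^*$ be the union of all tight sets not containing $u$. Then $R^*$ is tight and $R^*\cup\{u\}$ is small, so there is a vertex $z\in N(u)\setminus(U\cup N(R^*))$. Add $z$ to the offer and decrease $q_u$ by one. This leaves $f(R)$ unchanged if $u\in R$ or $R$ is tight, and lowers any other value by at most one. Repeat until $q_u=0$. Afterwards, removing from $U$ the vertices which $u$ does not take can only increase $f$.

(ii) If $M>\gamma b/8$, offer all vertices which have not been taken. At most $\gamma^2b/8+\gamma M\le2\gamma M$ routes end elsewhere. If $M\le\gamma b/8$, let $N(u)$ be the set of ends of the routes from $u$. Then $|N(R)|\ge(1-\gamma)M|R|$ whenever $M|R|\le b$. Apply (i) with $\theta=\gamma$, with $b/2$ in place of $b$, and with an integer $q$ between $(1-3\gamma)M$ and $(1-2\gamma)M$.
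\end{proof}

In the setting of (ii), we let the called owner take its vertices one by one. One of its routes is \emph{blocked} if its end was not offered or has been taken. If the owner takes at most $\min\{\gamma M,b\}$ vertices, then by the definition of spread,
\begin{equation}\label{blocked}
\text{at most $5\gamma M$ of its routes are blocked at any time.}
\end{equation}

\subsection{Colorings with small components}\label{sec:color}

This subsection is independent of the previous ones. Let $\delta=10^{-4}$, let $r$ be sufficiently large, and let $n\ge r^{10}$. Call an edge-coloring \emph{$n$-fine} if every monochromatic component has fewer than $n$ vertices.

\begin{fact}\label{few}
Every graph on at most $2\delta rn$ vertices has an $n$-fine coloring with $\lceil5\delta r\rceil$ colors.
\end{fact}

\begin{proof}
Split the vertices evenly into $k=\lceil5\delta r\rceil$ parts. Give the edges between parts $a$ and $b$, possibly equal, the color $a+b$ modulo $k$. Each component lies within two parts.
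\end{proof}

\begin{lemma}\label{fine}
If $e(G)\le\delta^2r^2n\log r$ and $\Delta(G)\le n/r^6$, then $G$ has an $n$-fine coloring with at most $r/2$ colors.
\end{lemma}

\begin{proof}
Let $D=\delta r\log r$. At most $2\delta rn$ vertices have degree above $D$, and we color the edges among them by Fact \ref{few}. Orient every other edge towards an endpoint whose degree in $G$ is at least that of the other endpoint. Out-degrees and out-neighbors will refer to edges which have been neither colored nor set aside. Initially all out-degrees are at most $D$.

There is one stage for each $\sigma=1,\frac12,\frac14,\dots$ with $\sigma\ge1/\log r$. It reduces the bound on the out-degrees from $d=\sigma D$ to $d/2$. Call a vertex \emph{active} while its out-degree exceeds $d/2$. The active vertices and their out-neighbors lie in the set $V_\sigma$ of vertices with degree above $d/2$ in $G$, and $|V_\sigma|\le4\delta rn/\sigma$. Put
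\[q=\lceil40\delta r/\sigma\rceil,\qquad h=\lceil\sqrt\sigma\,(\log r)/100\rceil,\qquad t=\lceil6d/h\rceil.\]

The stage has $t$ rounds, each with a new color. In a round, the vertices of $V_\sigma$ receive independent uniform labels from $[2q]$. An active vertex $v$ \emph{succeeds} if its label exceeds $q$ and some label in $[q]$ appears on at least $h$ of its out-neighbors. It then chooses such a label uniformly at random, and we color its edges to the out-neighbors with that label. At the end of the stage, we set aside all remaining out-edges of the vertices which are still active.

We claim that in each round an active vertex $v$ succeeds with probability at least $1/3$. For $a=1,\dots,\lfloor\sqrt r\rfloor$ in turn, reveal which out-neighbors of $v$ have label $a$. Until some label appears $h$ times, at least $k=\lceil d/4\rceil$ out-neighbors remain unrevealed. Let $\mu=k/(2q)$. Then $\sigma^2(\log r)/400\le\mu\le(\log r)/300$ and $h\le\sqrt\sigma(\log r)/50$. So each label appears at least $h$ times with conditional probability at least
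\[\binom kh(2q)^{-h}\Big(1-\frac1{2q}\Big)^{k}\ge\Big(\frac\mu h\Big)^he^{-2\mu}\ge(8\sigma^{-3/2})^{-\sqrt\sigma(\log r)/50}\,r^{-1/150}\ge r^{-1/10}.\]
Thus some label works with probability at least $2/3$. Independently, the label of $v$ exceeds $q$ with probability $1/2$. This proves the claim.

A vertex which is still active after $t$ rounds has had fewer than $d/h\le t/6$ successes. By Chernoff's inequality this has probability at most $e^{-t/24}\le e^{-\sqrt r}$. So the expected number of edges set aside in all stages is at most $n/10$. With probability at least $4/5$ there are at most $n/2$ of them, and they receive one new color.

For $a\in[q]$, consider the vertices which receive or choose the label $a$ in a given round. Every component of that round's color lies in one of these $q$ classes. Condition on the earlier rounds. By symmetry, each class has expected size at most $|V_\sigma|/q\le n/10$. Whether $v$ belongs to it depends only on the labels of $v$ and its out-neighbors, and on the choice made by $v$. So each of these events is correlated with at most $(D+1)(\Delta(G)+1)\le n/r^4$ of them. By Chebyshev's inequality, the class has $n$ or more vertices with probability at most $r^{-4}$. The total number of rounds is at most
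\[\sum_\sigma(600\delta\sqrt\sigma\,r+1)\le r/4,\]
and $q\le r\log r$. Hence with probability at least $1/2$, all classes have fewer than $n$ vertices and at most $n/2$ edges are set aside.

After the last stage all out-degrees are at most $\delta r$. Split the remaining edges into at most $\delta r$ graphs with out-degrees at most $1$. Each of these has a proper vertex coloring with three colors, and grouping its edges by the color of their head splits it into three star forests. Each star has at most $\Delta(G)+1<n$ vertices. In total we use at most $\lceil5\delta r\rceil+r/4+1+3\delta r\le r/2$ colors.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Increase $r$ to a sufficiently large power of $2$. Replace $n_i$ by the least power of $2$ exceeding it. Then replace $m$ by the least power of $2$ which is at least $2m$ and at least $n_2\log r$. Each parameter changes by a bounded factor, and we are now in the setting of Section \ref{sec:host}.

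Let $T$ be one of the trees to be embedded. Attach a path of length one or two to a leaf of $T$, so that its new endpoint $x_0$ lies in $V_1$. We still have $|V_i|\le n_i$ and $\Delta(V_i)\le\Delta_i$. Root $T$ at $x_0$. The root has a single child, and this child has a child.

If $p>1$, then $n_1n_2=O(m)$ and we take $G=K_{2rn_1,2rn_2}$. In a subgraph with at least $4rn_1n_2$ edges, repeatedly delete vertices on side $i$ with degree less than $n_j$. Some edges survive, and $T$ embeds greedily in what remains.

So let $p\le1$, and take $G$ from Lemma \ref{main}. It has at most $4re_0=4\Lambda\kappa r^2m$ edges. A subgraph $H$ with at least $e(G)/r$ edges has at least $e_0$ edges, so Section \ref{sec:routes} applies to it.

We construct a homomorphism $\phi:T\to F[S]$ with $\phi(V_i)\subseteq S_i$ such that $\pi\circ\phi$ is injective. Then $\pi\circ\phi$ embeds $T$ in $H$. Map $x_0$ to a vertex of $S_1$ over $Z_0$. Whenever we place another vertex at some $v\in S$, the vertex $\pi(v)$ is taken in an allocation. Allocations which run at the same time hand out different sets $Z_a\cap A_i$, so they do not interfere. Since $\Delta_i\le\gamma d_i$, the bound \eqref{blocked} will always apply.

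\medskip\noindent
\textbf{Case 1} ($n_2>r^Kn_1$) Here $D_1\ge r^K$. We run three allocations with owners $S_1$, for the $(1)$-routes, the $(1,2)$-routes and the $(1,2,3)$-routes. They supply, respectively, the non-leaves of $V_2$, the vertices of $V_1\setminus\{x_0\}$, and the leaves of $V_2$. There are at most $n_1\le\gamma^2\eta n_2/8$ non-leaves in $V_2$, since each has a child in $V_1$. By \ref{r1}--\ref{r3}, all three allocations stay within the limit of Lemma \ref{alloc}(ii).

The \emph{block} of $x\in V_1$ consists of the non-leaf children $y$ of $x$, the children $x'$ of these, and the children of the vertices $x'$ which are leaves. The blocks partition $V(T)\setminus\{x_0\}$. We process $V_1$ from the root downwards. For each $x$, call $u=\phi(x)$ in all three allocations, and embed the block of $x$ one child $y$ at a time, as follows.

Choose $v\in N_1(u)$ such that the route $uv$ is not blocked, at most a tenth of the $(1,2)$-routes starting with $uv$ are blocked, and at most a tenth of the $(1,2,3)$-routes starting with $uv$ are blocked. This is possible by \eqref{blocked}, as $5\gamma+50\gamma+50\gamma<1$. Put $\phi(y)=v$.

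Now embed the children $x'$ of $y$ in turn, each together with its leaves. Since $v$ was chosen, we have taken at most $\Delta_2$ vertices of $A_1$ and at most $\min\{\Delta_1\Delta_2,n_2\}$ vertices for leaves. The former block at most $\gamma d_2$ further $(1,2)$-routes starting with $uv$. By \ref{r4}, the latter block at most $2\gamma d_1d_2$ further $(1,2,3)$-routes starting with $uv$. So at most a fifth of the routes of either kind starting with $uv$ are blocked.

Hence there is $v'\in N_2(v)$ such that $uvv'$ is not blocked and at most half of its $d_1$ extensions are blocked. Put $\phi(x')=v'$. The unblocked extensions have distinct ends, and we use at most $\Delta_1$ of them for the leaves at $x'$.

\medskip\noindent
\textbf{Case 2} ($n_2\le r^Kn_1$ and $D_2\ge r^K$) Here $D_1\le D_2^2\le r^{D_2}$, so \ref{r1} and \ref{r2} apply on both sides. Call a vertex of $V_i$ \emph{high} if it has more than $D_i/r$ children, and \emph{low} otherwise. The root is low. For $i=1,2$ we run three allocations with owners $S_i$.
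\begin{itemize}
\item The $(1)$-routes supply the high vertices of $V_j$. There are at most $rn_i/D_j=rn_j/D_i\le\gamma^2\eta n_j/8$ of these, so Lemma \ref{alloc}(ii) applies.
\item The $(1,2)$-routes supply the low vertices of $V_i$ which have a high parent. Again Lemma \ref{alloc}(ii) applies.
\item The sets $N(u)=\pi(N_3(u))$ supply the low vertices of $V_j$ which have a low parent.
\end{itemize}
For the last allocation, put $q=D_i/r$; then $q\le n_j$ because $p\le1$. For $R\subseteq S_i$, case (a) of \eqref{sparse} shows that either $|N(R)|>\lambda n_j$ or
\[|N(R)|\ge(d_i-\ep D_i)|R|/\log r\ge2q|R|.\]
So Lemma \ref{alloc}(i), with $\theta=1$ and $b=4n_j$, provides offers of size $q$ throughout.

Process the vertices $x\in V(T)$ from the root downwards. If $x\in V_i$, call $u=\phi(x)$ in the three allocations owned by $S_i$. If $x$ is low, place its low children using the third allocation. Then treat the high children $y$ of $x$ in turn. By \eqref{blocked}, there is $v\in N_1(u)$ such that $uv$ is not blocked and at most half of the $(1,2)$-routes starting with $uv$ are blocked. Put $\phi(y)=v$, and place the low children of $y$ using the unblocked routes. In this way every vertex other than $x_0$ is placed when its parent or its grandparent is processed.

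\medskip\noindent
\textbf{Case 3} ($n_2\le r^Kn_1$ and $D_2<r^K$) Here $D_1\le r^{2K}$, and $\Pi:=\Delta_1\Delta_2\le r^{3K}$. Let $t_0=O(\log r)$ be an even integer with $2^{t_0}\ge4/\eta$. Let $g$ be the least integer with $(4\Pi)^g>\kappa m$, and put $h=t_0+2g$.

\begin{claim}\label{steer}
If $\omega(X_0)\le4\kappa m$ and $X_{t+1}=\partial X_t$ for $t\ge0$, then $X_h=\emptyset$.
\end{claim}

\begin{proof}
By \eqref{boundary}, $\omega(X_{t+1}\cap A_i)\le\frac{L}{\ep D_j}\,\omega(X_t\cap A_j)$. With $L=\log r$ the factor is at most $1/2$, so $\omega(X_{t_0})\le\eta\kappa m$. From then on $|X_t\cap A_j|\le\eta n_j$, so we may take $L=2$, and the factor is at most $1/(2\Delta_j)$. Thus every two further steps divide the weight by at least $4\Pi$, and $\omega(X_h)<1$.
\end{proof}

Repeatedly choose a lowest vertex of $T$ whose remaining subtree has more than $\eta^2n_1$ vertices, and remove this subtree. The chosen vertices and $x_0$ form a set $J$ with $|J|\le1+2n_2/(\eta^2n_1)\le r^{2K}$. Every component of $T-J$ has at most $\eta^2n_1$ vertices.

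The \emph{level} of $x\ne x_0$ is its distance to its nearest proper ancestor in $J$. We have $\Pi^g\le4^{1-g}\Pi\kappa m$ and $\kappa m\le r^{2K}n_1$. So the number of vertices of level at most $h$ is at most
\[4|J|\,\Pi^{h/2}\le\exp(O(\log^2r))\,4^{-g}n_1\le\gamma^2\eta n_1/8.\]
The last step holds for large $C_0$, since $g\ge\log n_1/\log(4\Pi)\ge C_0(\log^2r)/(4K)$.

We place the vertices of level at most $h$ over $Z_1$. They are supplied by two allocations for the $(1)$-routes, one on each side, which run throughout the embedding. This is allowed by \ref{r1} and Lemma \ref{alloc}(ii). As soon as a vertex of $J$ has been placed, we call its image and place its children.

It remains to treat the components $P$ of $T-J$, which we do from the root downwards. The top vertex of $P$ has level $1$ and has already been placed. We must place the children of all vertices of $P$. Let $U$ be the set of vertices of $Z_2$ used so far, so $\omega(U)\le2\kappa m$. Let $X_0\supseteq U$ be given by Lemma \ref{closure}, and let $X_{t+1}=\partial X_t$.

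We ensure that each vertex of $P$ of level $t\le h$ is placed over the complement of $X_{h+1-t}$. For $t=1$ this holds by Claim \ref{steer}. Suppose it holds for $x\in P\cap V_i$ of level $t<h$. Then fewer than $2\ep D_i\le\gamma d_i$ vertices of $N_1(\phi(x))$ lie over $X_{h-t}$. The offer to $\phi(x)$ misses at most $3\gamma d_i$ others, so we can place the children of $x$ as required. In particular, the vertices of $P$ of level $h$ do not lie over $X_1$.

Let $S'$ be the set of vertices of $S$ not lying over $X_1$. For each $u\in S'\cap S_i$, choose $d_i/2$ vertices of $N_2(u)$ which do not lie over $X_0$. These belong to $S'$, because $X_1\subseteq X_0$. By \ref{r1}, we can start two new allocations, one on each side, for these routes. They replace the two used for the previous component, and all their routes end outside $U$.

Call the images of the vertices of $P$ of level at least $h$ from the top down, and place their children using these routes. This takes at most $|P|+|J|\le\gamma^2\eta n_1/8$ vertices, so Lemma \ref{alloc}(ii) applies. This completes the treatment of $P$, and the proof.
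\end{proof}

\section{The lower bound}\label{sec:lower}

As in Section \ref{sec:color}, let $\delta=10^{-4}$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n=|H|$. Since $\hat R_r(H)\ge n-1$, we may assume that $r$ is large. Let $G$ have at most $\delta^2r^2n\log r$ edges, and let $V_0$ be the set of vertices with degree above $n/r^6$. Then $|V_0|<r^{10}$. Use one color for the edges inside $V_0$, and a second for the edges leaving $V_0$. A copy of $H$ in either color would have a whole vertex class inside $V_0$, which is impossible. Color $G-V_0$ with at most $r/2$ further colors by Lemma \ref{fine}. Since $H$ is connected, there is no monochromatic copy of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Theorem \ref{thm:upper}, with $n_i=|V_i|$ in increasing order and $m=\beta(T)+|T|\log r$. The lower bound follows from Theorem \ref{thm:lower} and DeBiasio's bound $\hat R_r(T)=\Omega(r^2\beta(T))$ \cite{DeB}. For completeness we prove what we need of the latter.

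For bounded $r$ we can use Beck's bound $\hat R_2(T)\ge\beta(T)/4$ \cite{B2}, so let $r$ be large. Choose $i$ so that $a=|V_i|$ and $\Delta=\Delta(V_i)$ satisfy $a\Delta\ge\beta(T)/2$. If $\Delta\le100\log r$, then Theorem \ref{thm:lower} already suffices. Otherwise, let $G$ have at most $\delta^2r^2a\Delta$ edges, and let $B$ be the set of vertices with degree above $\delta r\Delta$. Then $|B|\le2\delta ra$.

Give $G[B]$ an $a$-fine coloring by Fact \ref{few}. By Vizing's theorem, $G-B$ can be colored with at most $2\delta r+1$ further colors, each of maximum degree less than $\Delta$.

Split $B$ randomly into $\lceil20\delta r\rceil$ parts. Call an edge $uv$ with $u\in B$ and $v\notin B$ \emph{exceptional} if $v$ has at least $\Delta$ neighbors in the part containing $u$. This has probability at most $(e/10)^{\Delta-1}\le e^{-\Delta}$. So with positive probability every part has fewer than $a$ vertices, and there are at most $a/2$ exceptional edges.

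Use one new color for the exceptional edges, and one new color for the other edges from each part to $V(G)\setminus B$. A copy of $T$ in one of the latter colors would have $V_i$ either inside the part, which is too small, or outside $B$, where the degrees are too small. We have used fewer than $r$ colors, so $\hat R_r(T)>\delta^2r^2\beta(T)/2$.
\end{proof}

\section{Additional observations and conclusion}\label{sec:concl}

If a tree has $n$ vertices and maximum degree $\Delta$, then $\beta(T)\le\Delta n$ and both classes have at least $(n-1)/\Delta$ vertices. So Theorem \ref{thm:main} gives the following.

\begin{observation}
Let $T$ be a tree with maximum degree $\Delta$ on $n>\Delta n_0(r)$ vertices. Then $\hat R_r(T)=O(r^2n(\Delta+\log r))$. If $\Delta=O(\log r)$, then $\hat R_r(T)=\Theta(r^2n\log r)$.
\end{observation}

The complete bipartite host used in Section \ref{sec:upper} shows that every tree satisfies $\hat R_r(T)\le4r^2|V_1||V_2|$. For fixed $r$, this covers the trees with a class smaller than $n_0(r)$, so we recover Dellamonica's theorem in full. It also shows that Theorem \ref{thm:main} needs some assumption on the smaller class: the lower bound fails when this class has $o(\log r)$ vertices.

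We have made no attempt to optimize the constants, and our results do not improve the numerical bounds on $\hat R_2(P_n)$. The size of $n_0(r)$ is dictated by Case 3, while the rest of the proof only needs it to be polynomial in $r$.

\begin{question}
Does Theorem \ref{thm:main} hold with $n_0(r)=r^{O(1)}$? What is the order of $\hat R_r(T)$ when the smaller class of $T$ has $r^{o(1)}$ vertices?
\end{question}

\begin{thebibliography}{99}

\bibitem{BD} D. Bal and L. DeBiasio, New lower bounds on the size-Ramsey number of a path, arXiv:1909.06354.

\bibitem{B1} J. Beck, On size Ramsey number of paths, trees, and circuits I, \emph{J. Graph Theory} 7 (1983), 115--129.

\bibitem{B2} J. Beck, On size Ramsey number of paths, trees and circuits II, in \emph{Mathematics of Ramsey Theory}, Springer, 1990, 34--45.

\bibitem{BLS} C. Beke, A. Li and J. Sahasrabudhe, The multicolour size Ramsey number of a path, arXiv:2511.16656.

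\bibitem{DeB} L. DeBiasio, A note on the multicolor size-Ramsey numbers of connected graphs, \emph{Electron. J. Combin.} 33(2) (2026), P2.57.

\bibitem{Del} D. Dellamonica Jr., The size-Ramsey number of trees, \emph{Random Structures Algorithms} 40 (2012), 49--73.

\bibitem{DP} A. Dudek and P. Pra{\l}at, On some multicolor Ramsey properties of random graphs, \emph{SIAM J. Discrete Math.} 31 (2017), 2079--2092.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, The size Ramsey number, \emph{Period. Math. Hungar.} 9 (1978), 145--161.

\bibitem{FO} U. Feige and E. Ofek, Spectral techniques applied to sparse random graphs, \emph{Random Structures Algorithms} 27 (2005), 251--275.

\bibitem{FP} J. Friedman and N. Pippenger, Expanding graphs contain all small trees, \emph{Combinatorica} 7 (1987), 71--76.

\bibitem{GKRS} S. Gerke, Y. Kohayakawa, V. R\"odl and A. Steger, Small subsets inherit sparse $\varepsilon$-regularity, \emph{J. Combin. Theory Ser. B} 97 (2007), 34--56.

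\bibitem{H} P. E. Haxell, Tree embeddings, \emph{J. Graph Theory} 36 (2001), 121--130.

\bibitem{HK} P. E. Haxell and Y. Kohayakawa, The size-Ramsey number of trees, \emph{Israel J. Math.} 89 (1995), 261--274.

\bibitem{K} M. Krivelevich, Long cycles in locally expanding graphs, with applications, \emph{Combinatorica} 39 (2019), 135--151.

\bibitem{WW} L. Wang and X. Wang, The multicolour size--Ramsey number of an even cycle, arXiv:2608.30481.

\end{thebibliography}

\end{document}
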